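\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbb X}
\newcommand{\bw}{\mathbb W}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Recovering a rough path on a single homogeneous space]{Recovering a rough path from differential equations\\ on a single homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rough path is determined, up to tree-like equivalence, by the solutions of all linear differential equations in all dimensions. We prove that equations with constant coefficients on one fixed homogeneous space are enough. For H\"older index greater than $1/2$, the time-one maps of these equations determine the driving path if and only if the group is not solvable. In particular the rotations of the two-sphere suffice. For an arbitrary H\"older index, a unitary group of fixed size suffices, for geometric, branched and planarly branched rough paths. No finite-dimensional group works for all indices at once. The proofs use Titchmarsh's convolution theorem to attach a family of real trees to a rough path.
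\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, acting faithfully and transitively on a manifold $\mathcal M$, and write $\#f$ for the vector field generated by $f\in\mathfrak g$. Any $f_1,\ldots,f_d\in\mathfrak g$ define a controlled differential equation
\begin{equation}\label{rde}
	dy_t=\sum_{a=1}^d \#f_a(y_t)\,dX^a_t,\qquad t\in[0,1].
\end{equation}
The control $X$ is $\gamma$-H\"older, and comes with a rough path lift \cite{L98} if $\gamma\le1/2$. C.~Curry, K.~Ebrahimi-Fard, D.~Manchon and H.~Z.~Munthe-Kaas \cite{CEMM} studied such equations, with coefficients that may depend on the point of $\mathcal M$. They introduced planarly branched rough paths, by analogy with M.~Gubinelli's branched rough paths \cite{Gub}, in order to expand the solution in terms of the control. This article goes in the opposite direction. The space $\mathcal M$ is fixed, the coefficients are constant, and only the maps $y_0\mapsto y_1$ are observed. How much of the control do they determine?

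\medskip

A piece of path that is immediately retraced has no effect on any equation, so the control can at best be recovered up to \textsl{tree-like equivalence}. The signature, that is, the collection of all iterated integrals, achieves this. The result is due to K.-T.~Chen \cite{Chen} for piecewise regular paths, to B.~Hambly and T.~Lyons \cite{HL} for paths of finite length, and to H.~Boedihardjo, X.~Geng, T.~Lyons and D.~Yang \cite{BGLY} for weakly geometric rough paths. It passes to the branched and planarly branched settings through the isomorphisms of \cite{BC,ER}. I.~Chevyrev and T.~Lyons \cite{CL} showed that the signature is in turn determined by the solutions of \eqref{rde} on compact matrix groups of \textsl{unbounded} size.

A fixed group retains only a small part of the signature as linear information. The $k$-th level of the signature is a tensor with $d^k$ components, whereas its contribution to the solution of \eqref{rde} is a polynomial of degree $k$ on $\mathfrak g^d$, and the number of coefficients of such a polynomial grows polynomially in $k$. Developments in a fixed group have been used mainly to extract particular features of a path of finite length, above all the length itself \cite{HL,LX,BG}; see \cite{Med} for recent work on the length conjecture. For such paths, the development in $SU(2)$ is also related to canonical systems with a positive Hamiltonian, and thereby to the uniqueness theorem of L.~de Branges \cite{dB}. That positivity is not available when the length is infinite. We know of no earlier uniqueness theorem for rough paths that uses a fixed finite-dimensional group.

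\medskip

We prove the following, for $d\ge2$.
\begin{itemize}
\item If $\gamma>1/2$, the time-one maps of \eqref{rde} determine every $\gamma$-H\"older path up to tree-like equivalence if and only if $G$ is not solvable (Theorem \ref{thm:young}). This applies to $SO(3)$ acting on the two-sphere and to $PSL_2(\RR)$ acting on the hyperbolic plane.
\item For every $\gamma>0$ there is an integer $n$, depending only on $\gamma$ and $d$, such that the time-one maps for $U(n)$ acting on $S^{2n-1}$ determine every weakly geometric $\gamma$-H\"older rough path up to tree-like equivalence (Theorem \ref{thm:rough}). The analogue holds for branched and planarly branched rough paths (Corollary \ref{cor:planar}).
\item No finite-dimensional group has this property for all $\gamma$, and $SO(3)$ does not have it for $\gamma\le1/4$ (Proposition \ref{prop:negative}).
\end{itemize}
So the uniqueness theorems of \cite{HL,BGLY} remain true when only polynomially many linear functionals of each level of the signature are known. Our value of $n$ is large and is not claimed to be optimal. We do not decide the case of $SO(3)$ for $1/4<\gamma\le1/2$.

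\medskip

The method is as follows. Add a large term $\lambda H$, with $H$ a fixed diagonal matrix, to one of the coefficients. The Taylor coefficients of the solution with respect to the remaining data are then Laplace transforms in $\lambda$ of compactly supported distributions, however rough the path is. By Titchmarsh's theorem, the right end of the support defines a valuation. Matrices of size two over a valued division ring act on a tree, an idea we take from \cite{Serre,MS}. The rough path therefore traces a continuous path in a real tree. If the development of a path is a simple closed curve, this path in the tree has to retrace itself, which matches points on two sides of the curve. A local analysis at matched points shows that they coincide, a contradiction. Loop erasure, used in the manner of \cite{BGLY}, reduces the general case to that of simple closed curves.

\medskip

Section \ref{sec:dev} collects the facts on rough paths that we need and estimates developments with a large parameter. Section \ref{sec:loops} deals with loop erasure. The trees are constructed in Section \ref{sec:tree}, where we also produce the matched points. Section \ref{sec:young} treats the case $\gamma>1/2$, and Section \ref{sec:rough} treats arbitrary $\gamma$. The Appendix proves the four-point condition for matrices over a valued division ring.

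\section{Rough paths and their developments}\label{sec:dev}

Throughout, $\gamma\in\,]0,1]$, $p=1/\gamma$, and $N=[p]$ is the integer part of $p$. Constants $C$ may depend on the rough path and may change from line to line.

\subsection{Rough paths over a weighted alphabet}

A \textsl{weighted alphabet} is a finite set $A$ in which each letter $a$ has a weight $\|a\|\in\{1,\ldots,N\}$. A word $w$ has a length $|w|$ and a total weight $\|w\|$.

\begin{definition}\label{def:rp}
A \textsl{rough path} over $A$ is a family $(\bx_{st})_{s,t\in[0,1]}$ of group-like elements of $\RR\langle\langle A\rangle\rangle$, that is, of characters of the shuffle algebra, such that
\[
	\bx_{su}\bx_{ut}=\bx_{st},\qquad |\langle\bx_{st},w\rangle|\le C(w)\,|t-s|^{\gamma\|w\|}
\]
for all $s,u,t$ and all words $w$. Its \textsl{signature} is $\bx_{01}$. We write $X^a_{st}=\langle\bx_{st},a\rangle$, and $\bx^{\le N}$ for the truncation to words of weight at most $N$.
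\end{definition}

When all weights are $1$ these are the usual weakly geometric rough paths, and for $\gamma>1/2$ they are just $\gamma$-H\"older paths with their Young integrals. A rough path remains a rough path if all weights are reset to $1$. Time reversal inverts the signature, concatenation multiplies signatures, and monotone reparametrisation does not change them. We use three known results.

\smallskip

\noindent\textbf{(R1) Extension} (\cite[Theorem 2.2.1]{L98}; see \cite{Gy} and \cite[Section 4]{CEMM} for general gradings). A family that satisfies Definition \ref{def:rp} up to weight $N$ extends to a rough path, with constants $C(w)$ depending only on those of the given family. Uniqueness holds in any completed graded algebra: two multiplicative families with constant term $1$, whose components of degree $k$ are $O(|t-s|^{\gamma k})$ and agree for $k\le N$, are equal. Indeed, in the lowest degree where they differ, the difference is additive and $o(|t-s|)$.

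\smallskip

\noindent\textbf{(R2) Factorial decay} (\cite[Theorem 2.2.1]{L98}). For all $k\ge1$,
\[
	\sum_{|w|=k}|\langle\bx_{st},w\rangle|\le (C|t-s|^\gamma)^k/(k!)^\gamma .
\]

\noindent\textbf{(R3) Uniqueness for the signature} (\cite{BGLY}). One has $\bx_{01}=1$ if and only if $\bx$ is \textsl{tree-like}: there is a continuous path $\pi$ in a real tree, with $\pi(0)=\pi(1)$, such that $\pi(s)=\pi(t)$ implies $\bx_{st}=1$.

\smallskip

Two rough paths are \textsl{tree-like equivalent} if the first, followed by the reversal of the second, is tree-like.

\subsection{Developments}

For $f=(f_a)\in M_n(\CC)^A$ and $w=a_1\cdots a_k$, put $f_w=f_{a_1}\cdots f_{a_k}$ and $|f|=\max_a\|f_a\|$, where matrices carry the operator norm. The \textsl{development} of $\bx$ is
\[
	Y_{st}(f)=\sum_w\langle\bx_{st},w\rangle f_w .
\]
By (R2) it is an entire function of $f$, and it is continuous in $(s,t)$ locally uniformly in $f$. It solves $dY=\sum_aYf_a\,dX^a$. For a matrix group, the time-one map of \eqref{rde} is the action of $Y_{01}(-f)^{-1}$.

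We have $Y_{su}Y_{ut}=Y_{st}$, and $Y_{st}$ is equivariant under simultaneous conjugation of the $f_a$. Since $\bx_{st}$ is group-like, $Y_{st}(f)$ is unitary if the $f_a$ are skew-Hermitian, has determinant $1$ if they are traceless, and equals $\exp(\sum_aX^a_{st}f_a)$ if they commute. For scalars $c=(c_a)$,
\begin{equation}\label{scalar}
	Y_{st}(f+c)=\exp\Big(\sum_a c_aX^a_{st}\Big)\,Y_{st}(f).
\end{equation}

\begin{definition}
The pair $(s,t)$ is \textsl{$n$-trivial} if $Y_{st}(f)=1$ for all $f\in M_n(\CC)^A$. The rough path is \textsl{$n$-trivial} if $(0,1)$ is.
\end{definition}

By analytic continuation it is enough to test skew-Hermitian $f$. An $n$-trivial pair is $n'$-trivial for all $n'\le n$.

\begin{remark}\label{rem:words}
Let $w=a_1\cdots a_k$ with $k<n$. Index rows and columns by $0,\ldots,n-1$, and set $f_a=\sum_{i:\,a_i=a}E_{i-1,i}$, where the $E_{ij}$ are the matrix units. The $(0,k)$ entry of any non-commutative series evaluated at $f$ is its coefficient of $w$. So a non-zero non-commutative polynomial of degree less than $n$ does not vanish identically on $M_n(\CC)^A$. Moreover, if $n>N$ and $(s,t)$ is $n$-trivial, then $\bx^{\le N}_{st}=1$.
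\end{remark}

\subsection{Estimates with a large parameter}\label{ssec:large}

Fix an integer $m\ge1$ and a letter $x\in A$. We abbreviate $X^x_{st}$ to $X_{st}$ and call $X_{0t}$ the \textsl{height} at time $t$. Let $H=\diag(1_m,-1_m)$. For $f\in M_{2m}(\CC)^A$ and $\lambda\in\CC$, let $f^\lambda$ be obtained from $f$ by replacing $f_x$ with $f_x+\lambda H$. Write
\[
	Y_{st}(f^\lambda)=\sum_{k\ge0}Y^k_{st}(\lambda,f),
\]
where $Y^k_{st}$ is homogeneous of degree $k$ in $f$. Then $Y^0_{st}=e^{\lambda X_{st}H}$.

\begin{lemma}\label{lem:large}
\begin{enumerate}
\item For $k\ge1$, $|f|\le1$ and $|\lambda|\ge1$,
\[
	\|Y^k_{st}(\lambda,f)\|\le C^k|\lambda|^{k(p-1)}\exp\big(C(k+1)^{1-\gamma}|t-s|^\gamma\,|\operatorname{Re}\lambda|\big).
\]
\item For $\lambda\in i\RR$ with $|\lambda|\ge\max(1,|f|)$,
\[
	\|Y_{st}(f^\lambda)-e^{\lambda X_{st}H}\|\le\exp\Big(C|f|\big(|\lambda|^{-1}+|\lambda|^{p-1}|t-s|\big)\Big)-1 .
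\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the interval between $s$ and $t$ into $L\le1+|\lambda|^p|t-s|$ pieces of length at most $|\lambda|^{-p}$. On such a piece $[u,v]$, (R2) gives $\|Y_{uv}(f^\lambda)\|\le C$ whenever $|f|\le|\lambda|$. Cauchy's inequalities and the Schwarz lemma yield, for these $f$,
\[
	\|Y^j_{uv}(\lambda,f)\|\le C(|f|/|\lambda|)^j,\qquad \|Y_{uv}(f^\lambda)-e^{\lambda X_{uv}H}\|\le C|f|/|\lambda| .
\]
If $\lambda$ is imaginary then $e^{\lambda X_{uv}H}$ is unitary, and multiplying the $L$ factors bounds the left side of (2) by $(1+C|f|/|\lambda|)^L-1$. This proves (2).

The part of degree $k$ of the product is a sum of at most $L^k\le(2|\lambda|^p)^k$ terms. In each of them at most $k$ factors have positive degree, and the product of their norms is at most $C^k|\lambda|^{-k}$. The other factors combine into at most $k+1$ matrices $e^{\lambda X_{u_iv_i}H}$ over non-overlapping intervals. By concavity, $\sum_i|X_{u_iv_i}|\le C(k+1)^{1-\gamma}|t-s|^\gamma$. This proves (1).
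\end{proof}

\section{Erasing loops}\label{sec:loops}

Let $n>N$, and let $z$ be a continuous map from $[0,1]$ to a metric space. We say that $z$ is \textsl{$n$-adapted} if $z_s=z_t$ implies that $(s,t)$ is $n$-trivial. We assume this throughout the section.

The \textsl{gaps} of a non-empty closed set $K\subset[0,1]$ are the components of $[\min K,\max K]\setminus K$. We call $K$ \textsl{admissible} if $z$ takes the same value at the two ends of each gap. For $t\in[\min K,\max K]$, let $r(t)$ be the largest element of $K$ not exceeding $t$. If $K$ is admissible, then $z\circ r$ is continuous.

\begin{lemma}\label{lem:prune}
For admissible $K$ there is a rough path $\bx^K$ on $[\min K,\max K]$ whose truncation is $\bx^{\le N}_{r(s)r(t)}$. Its constants $C(w)$ do not depend on $K$. Its development on $M_n(\CC)^A$ is $Y_{r(s)r(t)}$.
\end{lemma}

\begin{proof}
Let $s<t$ with $r(s)\ne r(t)$, and let $s^+$ be the least element of $K$ with $s^+\ge s$. The pair $(r(s),s^+)$ is $n$-trivial, so neither the truncation nor the development changes if $r(s)$ is replaced by $s^+$. As $[s^+,r(t)]\subset[s,t]$, both satisfy the same H\"older estimates as before. Now (R1) gives $\bx^K$. Grade the entire functions on $M_n(\CC)^A$ by giving the entries of $f_a$ degree $\|a\|$. The uniqueness part of (R1) then identifies the development of $\bx^K$ with $Y_{r(s)r(t)}$.
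\end{proof}

\begin{definition}
An admissible set $K$ is an \textsl{arc} if the fibres of $z\circ r$ are intervals. Then $z(K)$ is a simple arc or a point. A \textsl{bigon} is a pair of arcs $K_1,K_2$ such that $z(K_1)$ and $z(K_2)$ have the same two distinct endpoints and no other point in common.
\end{definition}

For $s<t$ there is an arc with minimum $s$ and maximum $t$. To see this, note that the intersection of a decreasing chain of admissible sets with these extremities is admissible, by compactness and the continuity of $z$. So there is a minimal such set $K$. If $u<v$ lie in $K$ and $z_u=z_v$, then $K\setminus\,]u,v[$ is admissible, and so equals $K$. Thus $K$ is an arc.

The truncation $\bx^{\le N}_{0t}$ is a function of $z_t$. By invariance under reparametrisation, the signature of $\bx^K$ for an arc $K$ depends only on the oriented simple arc $z(K)$.

\begin{proposition}\label{prop:bigon}
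If $z_0=z_1$ and there is no bigon, then $\bx_{01}=1$.
\end{proposition}

\begin{proof}
First, two arcs whose images have the same endpoints have the same image. Otherwise one image has a point outside the other. The component of that point in the difference is an open subarc with both ends on the other image, and it forms a bigon with the subarc of the other image joining these ends.

Let $t_i=i/M$. Choose arcs $K_i$ with extremities $t_i$ and $t_{i+1}$, and let $K$ be their union. We show by induction on $i$ that $\bx^K_{0t_i}$ is the signature of some arc $K_i'$ with extremities $0$ and $t_i$. Take $K_0'=\{0\}$. Given $K_i'$, let $u$ be the first time in $K_i'$ with $z_u\in z(K_i)$, and let $v$ be the last time in $K_i$ with $z_v=z_u$. Then
\[
	K'_{i+1}=(K_i'\cap[0,u])\cup(K_i\cap[v,t_{i+1}])
\]
is an arc. The discarded arcs $K_i'\cap[u,t_i]$ and $K_i\cap[t_i,v]$ have images with the same endpoints. So they trace the same set in opposite directions, and their signatures cancel. This completes the induction. Since $z_0=z_1$, the image of $K_M'$ is a point, and $\bx^K_{01}=1$.

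Finally,
\[
	\bx_{01}-\bx^K_{01}=\sum_{i=0}^{M-1}\bx^K_{0t_i}\big(\bx_{t_it_{i+1}}-\bx^K_{t_it_{i+1}}\big)\bx_{t_{i+1}1}.
\]
The middle factor only involves words of weight greater than $N$. By Lemma \ref{lem:prune}, each coefficient of the sum is $O(M^{1-\gamma(N+1)})$, which tends to $0$ as $M\to\infty$.
\end{proof}

\section{Real trees attached to a rough path}\label{sec:tree}

We keep the integer $m$ and the letter $x$ of Paragraph \ref{ssec:large}.

\subsection{A valued division ring}

Let $\mathcal E$ be the algebra of Laplace transforms $F(\lambda)=\langle\mu,e^{\lambda\,\cdot}\rangle$ of compactly supported distributions $\mu$ on $\RR$. Set $v(F)=\max\operatorname{supp}\mu$ and $v(0)=-\infty$. Clearly $v(F+F')\le\max(v(F),v(F'))$. We need two classical theorems \cite[Theorems 4.3.3 and 7.3.1]{Hor}. The theorem of supports of Titchmarsh and Lions states that
\begin{equation}\label{titchmarsh}
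	v(FF')=v(F)+v(F').
\end{equation}
The Paley--Wiener--Schwartz theorem states that an entire function bounded by $C(1+|\lambda|)^{C}e^{a|\operatorname{Re}\lambda|}$ is the transform of a distribution supported in $[-a,a]$.

Let $\zeta=e^{2i\pi/m}$. Consider two symbols $U,V$ with $VU=\zeta UV$, and central indeterminates $b=(b_{a,\mu\nu,ij})$, where $a\in A$, $\mu,\nu\in\{1,2\}$ and $0\le i,j<m$. The monomials $b^\alpha U^iV^j$ multiply as commutative monomials do, up to roots of unity. Let $\mathcal R$ be the set of series $F=\sum_{k\ge0}F_k$ with the following two properties. Each $F_k$ is a finite combination, with coefficients in $\mathcal E$, of monomials of degree $k$ in $b$. Writing $v(F_k)$ for the maximum of $v$ over these coefficients, $\limsup_kv(F_k)/k\le0$. Then $\mathcal R$ is a ring. For $\delta>0$ put
\[
	v_\delta(F)=\max_k\big(v(F_k)-k\delta\big).
\]

\begin{lemma}\label{lem:gauss}
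The ring $\mathcal R$ embeds in a division ring $\mathcal D$ to which $v_\delta$ extends, with $v_\delta(FF')=v_\delta(F)+v_\delta(F')$ and $v_\delta(F+F')\le\max(v_\delta(F),v_\delta(F'))$.
\end{lemma}

\begin{proof}
On $\mathcal R$, the second relation and the inequality $\le$ in the first are immediate. For $F\ne0$, the maximum defining $v_\delta(F)$ is attained at finitely many monomials. Take the largest of them in the lexicographic order of exponents, and do the same for $F'\neq 0$. In $FF'$, the coefficient of the product of these two monomials is a finite sum. By \eqref{titchmarsh}, exactly one of its terms contributes the value $v_\delta(F)+v_\delta(F')$, and the others contribute less. So $v_\delta$ is additive on products, and $\mathcal R$ has no zero divisors.

The series involving $U$ and $V$ only through $U^m$ and $V^m$ form a central subring $\mathcal Z$, over which $\mathcal R$ is free of rank $m^2$. Inverting the non-zero elements of $\mathcal Z$ gives a finite-dimensional algebra $\mathcal D$ over a field, without zero divisors. It is therefore a division ring. Set $v_\delta(F/Z)=v_\delta(F)-v_\delta(Z)$.
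\end{proof}

\subsection{The trees}

Let $\sigma_k(s,t)$ be the maximum of $v$ over the entries of all Taylor coefficients of order $k$ of $f\mapsto Y_{st}(f^\lambda)$ at $f=0$, where $f$ ranges over $M_{2m}(\CC)^A$. By Lemma \ref{lem:large}(1) these entries belong to $\mathcal E$, and
\begin{equation}\label{sigma}
	\sigma_0(s,t)=|X_{st}|,\qquad \sigma_k(s,t)\le C(k+1)^{1-\gamma}|t-s|^\gamma .
\end{equation}
Define
\[
	\ell_\delta(s,t)=\max_k\big(\sigma_k(s,t)-k\delta\big)\ge|X_{st}|,\qquad d_\delta(s,t)=\ell_\delta(s,t)+\ell_\delta(t,s).
\]
Note that $d_\delta$ is non-increasing in $\delta$.

\begin{proposition}\label{prop:tree}
For each $\delta>0$, the function $d_\delta$ is a continuous pseudo-metric on $[0,1]$, and the associated metric space $T_\delta$ is a real tree. The height is a continuous function on $T_\delta$. If $|t-s|$ is small enough, depending on $\delta$, then $d_\delta(s,t)=2|X_{st}|$.
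\end{proposition}

\begin{proof}
Let $\mathbf f_a$ be the $2\times2$ matrix with entries $\sum_{i,j}b_{a,\mu\nu,ij}U^iV^j$. Evaluate the series $\bx_{st}$ at $\mathbf f$, with $\lambda\diag(1,-1)$ added to $\mathbf f_x$, and expand in $b$. The result has the form
\[
	\mathbf Y_{st}=\sum_\alpha c_\alpha(\lambda)\,b^\alpha U^{i(\alpha)}V^{j(\alpha)},
\]
where the $c_\alpha$ are $2\times2$ matrices of entire functions and the exponents $i(\alpha),j(\alpha)$ are determined by $\alpha$.

Replace $U,V$ by the clock and shift matrices $U_0,V_0\in GL_m(\CC)$, which satisfy the same relation. The matrices $U_0^iV_0^j$ with $0\le i,j<m$ form a basis of $M_m(\CC)$, so $b$ becomes a system of linear coordinates on $M_{2m}(\CC)^A$. Hence the Taylor coefficients of $Y_{st}(f^\lambda)$ are the matrices $c_\alpha\otimes U_0^{i(\alpha)}V_0^{j(\alpha)}$. By \eqref{sigma}, $\mathbf Y_{st}$ has its entries in $\mathcal R$, and the maximum of $v_\delta$ over these entries is $\ell_\delta(s,t)$.

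Since $\mathbf Y_{st}=\mathbf Y_{0s}^{-1}\mathbf Y_{0t}$ in $GL_2(\mathcal D)$, Lemma \ref{lem:fourpoint} of the Appendix shows that $d_\delta$ is a $0$-hyperbolic pseudo-metric. If $|t-s|$ is small, then \eqref{sigma} gives $\sigma_k\le k\delta$ for all $k\ge1$, so $d_\delta(s,t)=2|X_{st}|$. In particular $d_\delta$ is continuous. A connected $0$-hyperbolic metric space is a real tree \cite[Chapter 3]{Evans}. The height is continuous on it because $d_\delta(s,t)\ge2|X_{st}|$.
\end{proof}

We write $s\approx t$ if $d_\delta(s,t)=0$ for all $\delta>0$. This equivalence relation is the zero set of the continuous pseudo-metric $\sum_{j\geq1}2^{-j}\min(1,d_{1/j})$. The quotient is thus a metric space, in which the class $[t]$ depends continuously on $t$. If $(s,t)$ is $2m$-trivial, then $s\approx t$.

\begin{lemma}\label{lem:poly}
If $s\approx t$, then $X_{st}=0$ and each $Y^k_{st}(\lambda,f)$ is a polynomial in $\lambda$.
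\end{lemma}

\begin{proof}
We have $\sigma_k(s,t)\le k\delta$ for all $\delta>0$. So $X_{st}=0$, and all the distributions concerned are supported in $]-\infty,0]$. Conjugation by the matrix exchanging the two blocks changes $H$ into $-H$. Hence the span of the entries of the Taylor coefficients of order $k$ is stable under $\lambda\mapsto-\lambda$. The distributions are therefore supported at $0$, and their transforms are polynomials.
\end{proof}

\subsection{Matching the two sides of a bigon}

\begin{definition}\label{def:matched}
A pair $(s,t)$ is \textsl{matched} if there are a constant $C$, positive numbers $\varepsilon_\nu\to0$, and times $s_\nu,s_\nu'\to s$ and $t_\nu,t'_\nu\to t$, such that
\[
	s_\nu\approx t_\nu,\qquad s'_\nu\approx t'_\nu,\qquad X_{s_\nu s'_\nu}=X_{t_\nu t'_\nu}=\varepsilon_\nu,\qquad |s'_\nu-s_\nu|+|t'_\nu-t_\nu|\le C\varepsilon_\nu .
\]
\end{definition}

A matched pair satisfies $s\approx t$, because the relation $\approx$ is closed.

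\begin{proposition}\label{prop:match}
Let $z$ be an adapted map such that $z_s=z_t$ implies $s\approx t$, and let $K_1,K_2$ be a bigon.
\begin{enumerate}
\item If the height is constant on $K_1\cup K_2$, then so is the class $[t]$.
\item Otherwise there is a matched pair $(s,t)$ with $z_s\ne z_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Any two points of $K_l$ are joined by a finite chain in $K_l$ in which each step is either as short as we like or crosses a single gap. Each step has $d_\delta$-length zero, by Proposition \ref{prop:tree} in the first case and by admissibility in the second. Finally $z(K_1)$ meets $z(K_2)$.

(2) The set $\Gamma=z(K_1)\cup z(K_2)$ is a simple closed curve. The map $[0,1]\to T_\delta$ is constant on the fibres of $z$, so it induces a continuous map $\Gamma\to T_\delta$. In particular the height is a continuous function on $\Gamma$. Choose points $q^-,q^+\in\Gamma$ of heights $h^-<h^+$, and let $\Gamma_1,\Gamma_2$ be the two subarcs of $\Gamma$ from $q^-$ to $q^+$.

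Fix a large integer $M$, and put $\varepsilon=(h^+-h^-)/M$. On the geodesic of $T_\delta$ from the image of $q^-$ to the image of $q^+$, consider the first point of height $h^-+j\varepsilon$, for $0\le j\le M$. These points lie on the geodesic in the order of $j$. A continuous path in a real tree passes through every point of the geodesic joining its ends, and its first visits occur in order. So each $\Gamma_i$ contains points $q_i^0,\ldots,q_i^M$, in this order, such that $q_i^j$ has height $h^-+j\varepsilon$ and $d_\delta(q_1^j,q_2^j)=0$.

Let $\delta\to0$ along a sequence for which all these points converge. Each $d_\delta$ is continuous, and $d_\delta$ is non-increasing in $\delta$. So the limit points, which we again denote by $q_i^j$, satisfy $q_1^j\approx q_2^j$. They have the same heights and are still in order.

Consider the subarcs of $\Gamma_i$ from $q_i^j$ to $q_i^{j+1}$. Their interiors are pairwise disjoint. Discard the indices $j$, at most four, for which one of the two subarcs contains an endpoint of $z(K_1)$. Each remaining subarc lies in $z(K_1)$ or in $z(K_2)$, and we represent its ends by their first times in $K_1$ or $K_2$ respectively. The time intervals obtained from one $K_l$ do not overlap, so the total length of all of them is at most $2$. Hence there is an index $j$ with $M/3\le j\le 2M/3$ whose two time intervals have total length at most $C/M$.

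Let $s_M,s'_M,t_M,t'_M$ be the times representing $q_1^j,q_1^{j+1},q_2^j,q_2^{j+1}$ for this $j$. Along a subsequence, $(s_M,t_M)$ converges to a matched pair $(s,t)$. We have $z_s\in\Gamma_1$ and $z_t\in\Gamma_2$, and their common height lies strictly between $h^-$ and $h^+$. As $\Gamma_1\cap\Gamma_2=\{q^-,q^+\}$, it follows that $z_s\ne z_t$.
\end{proof}

\section{Paths of H\"older index greater than one half}\label{sec:young}

In this section $\gamma>1/2$, so that $p<2$ and $N=1$. We take $m=1$.

\subsection{Matched pairs are trivial}

\begin{lemma}\label{lem:constant}
If $s\approx t$, then $Y_{st}(f^\lambda)=Y_{st}(f)$ for all $f\in M_2(\CC)^A$ and $\lambda\in\CC$.
\end{lemma}

\begin{proof}
By analytic continuation we may assume that $f$ is skew-Hermitian. By Lemmas \ref{lem:poly} and \ref{lem:large}(1), $Y^k_{st}(\lambda,f)$ is a polynomial in $\lambda$ of degree at most $k(p-1)\le k$.

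Let $R\ge1$. By Lemma \ref{lem:large}(2), $\|Y_{st}((\xi f)^\lambda)\|\le Ce^{CR^{p-1}}$ for $|\xi|=4$ and $\lambda\in i[-R,R]$, where $C$ now depends on $f$. Cauchy's inequality in $\xi$ gives $\|Y^k_{st}(\lambda,f)\|\le4^{-k}Ce^{CR^{p-1}}$ on this segment. By Bernstein's inequality, the maximum of a polynomial of degree at most $k$ on the disc $|\lambda|\le R$ is at most $(1+\sqrt2)^k$ times its maximum on a diameter. Summing over $k$, we get
\[
	\|Y_{st}(f^\lambda)\|\le Ce^{CR^{p-1}}\qquad\text{for }|\lambda|\le R.
\]
So $\lambda\mapsto Y_{st}(f^\lambda)$ is entire of order at most $p-1<1$. It is unitary, hence bounded, on the imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded on both half-planes, and so it is constant.
\end{proof}

\begin{proposition}\label{prop:young}
Every matched pair $(s,t)$ is $2$-trivial.
\end{proposition}

\begin{proof}
Fix $f$ and $\theta>0$, and put $\lambda_\nu=i\theta/\varepsilon_\nu$. Then $|\lambda_\nu|^{p-1}|s'_\nu-s_\nu|=O(\varepsilon_\nu^{2-p})$ tends to $0$, and likewise for $t_\nu,t_\nu'$. By Lemma \ref{lem:large}(2), both $Y_{s_\nu s'_\nu}(f^{\lambda_\nu})$ and $Y_{t_\nu t'_\nu}(f^{\lambda_\nu})$ tend to $e^{i\theta H}$. Evaluate the identity
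\[
	Y_{s_\nu s'_\nu}\,Y_{s'_\nu t'_\nu}=Y_{s_\nu t_\nu}\,Y_{t_\nu t'_\nu}
\]
at $f^{\lambda_\nu}$. By Lemma \ref{lem:constant}, the factors $Y_{s'_\nu t'_\nu}$ and $Y_{s_\nu t_\nu}$ do not depend on $\lambda_\nu$, and they tend to $Y_{st}(f)$. Hence $Y_{st}(f)$ commutes with $e^{i\theta H}$ for every $\theta$, so it is diagonal.

This holds for all conjugates of $f$, so $Y_{st}(f)$ is scalar. For traceless $f$ it equals $\pm1$, and hence $1$ by continuity in $f$. The linear term in $f$ then gives $X^a_{st}=0$ for all $a$. By \eqref{scalar}, $Y_{st}(f)=1$ for all $f$.
\end{proof}

\subsection{The homogeneous spaces that determine the path}

\begin{theorem}\label{thm:young}
Let $\gamma>1/2$ and $d\ge2$. Let $G$ be a connected Lie group acting faithfully and transitively on $\mathcal M$. The following are equivalent.
\begin{enumerate}
\item Any two $\gamma$-H\"older paths in $\RR^d$ that give the same time-one map in \eqref{rde} for every $f\in\mathfrak g^d$ are tree-like equivalent.
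\item The group $G$ is not solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that a $2$-trivial path has signature $1$. Let $z_t$ be the entire function $Y_{0t}$ on $M_2(\CC)^A$, and use the topology of locally uniform convergence. The map $z$ is continuous and $2$-adapted, and $z_0=z_1$. For any choice of the letter $x$, the equality $z_s=z_t$ implies $s\approx t$.

Suppose there is a bigon $K_1,K_2$. If every coordinate $X^a_{0t}$ were constant on $K_1$, then $\bx^{K_1}$ would be trivial, and $z$ would be constant on $K_1$ by Lemma \ref{lem:prune}. So we can choose $x$ such that the height is not constant on $K_1$. Proposition \ref{prop:match} gives a matched pair with $z_s\ne z_t$, which contradicts Proposition \ref{prop:young}. Thus there is no bigon, and $\bx_{01}=1$ by Proposition \ref{prop:bigon}.

Now assume (2). By concatenating one path with the reversal of the other, it suffices to consider a path whose time-one maps are all the identity. A Levi factor of $\mathfrak g$ contains a subalgebra $\mathfrak s$ isomorphic to $\mathfrak{sl}_2(\RR)$ or to $\mathfrak{su}(2)$. For $f\in\mathfrak s^d$, the time-one map is the action of an element of the connected subgroup with Lie algebra $\mathfrak s$. This element is trivial, and so is its adjoint action on $\mathfrak s$. Viewing $\mathfrak s$ inside $\mathfrak{sl}_2(\CC)$, we get $Y_{01}(f)=\pm1$ on $\mathfrak s^d$, and the sign is $+$ by continuity. By analytic continuation, $Y_{01}=1$ on $\mathfrak{sl}_2(\CC)^d$. As above, \eqref{scalar} shows that the path is $2$-trivial. So $\bx_{01}=1$, and the path is tree-like by (R3).

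Conversely, if $G$ is solvable, some non-trivial reduced word in the free group on two letters is a law of $G$. The corresponding lattice path in $\RR^2$ has trivial time-one maps, and it is not tree-like.
\end{proof}

Developments in matrix groups are used as features of time series \cite{LLN}. The next statement shows that their size can be kept fixed without loss of expressive power.

\begin{corollary}
Let $\gamma>1/2$ and $R>0$, and let $\mathcal S$ be the set of signatures of paths in $\RR^d$ with $\gamma$-H\"older seminorm at most $R$, with the topology of coefficientwise convergence. Polynomials in the entries of the matrices $Y_{01}(f)$, for $f\in\mathfrak{so}(3)^d$, are uniformly dense in $C(\mathcal S)$.
\end{corollary}

\begin{proof}
The set $\mathcal S$ is compact, by the Arzel\`a--Ascoli theorem and the continuity of Young integrals. The entries are continuous on $\mathcal S$, because (R2) holds uniformly. They separate points by Theorem \ref{thm:young}. The Stone--Weierstrass theorem applies.
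\end{proof}

\section{Rough paths of arbitrary regularity}\label{sec:rough}

For $p\ge2$, Lemma \ref{lem:constant} fails, as a path of pure area shows. Instead we prove that the development between matched times is a rational function. The price is that the size of the matrices is halved. We then remove the coordinates of the rough path one at a time.

\subsection{A rational relation at matched pairs}

Define a non-commutative series $J_{st}(\lambda)=\sum_{k\ge0}j^k_{st}(\lambda)$ by
\[
	j^k_{st}(\lambda)=\sum_{a_1,\ldots,a_k\in A}\ \sum_{i_0,\ldots,i_k\ge0}\lambda^{i_0+\cdots+i_k}\,\langle\bx_{st},\,x^{i_0}a_1x^{i_1}\cdots a_kx^{i_k}x\rangle\ a_1\cdots a_k .
\]
For a smooth path it equals $\int_s^te^{\lambda X_{sr}}\bx_{sr}\,dX^x_r$. For $g\in M_m(\CC)^A$, the block matrices
\begin{equation}\label{block}
	\begin{pmatrix}g_a+\lambda\delta_{ax}&\delta_{ax}\\0&0\end{pmatrix},\quad a\in A,
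	\qquad\text{have the development}\qquad
	\begin{pmatrix}e^{\lambda X_{st}}Y_{st}(g)&J_{st}(\lambda)(g)\\0&1\end{pmatrix},
\end{equation}
where $\delta_{ax}$ is the Kronecker symbol. As this holds for every $m$, Remark \ref{rem:words} gives
\begin{equation}\label{chenJ}
	J_{su}=J_{st}+e^{\lambda X_{st}}\bx_{st}J_{tu}.
\end{equation}

\begin{lemma}\label{lem:J}
We have $j^0_{st}(\lambda)=\int_0^{X_{st}}e^{\lambda u}du$. For $\lambda\in i\RR$, the coefficients of $j^k_{st}(\lambda)$ are bounded by $C_k|t-s|^{\gamma(k+1)}(1+|\lambda|^p|t-s|)$. If $s\approx t$, then $j^k_{st}(\lambda)(g)$ is a polynomial in $\lambda$ for each $g\in M_m(\CC)^A$.
\end{lemma}

\begin{proof}
The first claim follows from $\langle\bx_{st},x^i\rangle=X_{st}^i/i!$. If $|\lambda|^p|t-s|\le1$, the bound follows from (R2) and the definition. In general, cut the interval into at most $1+|\lambda|^p|t-s|$ such pieces and iterate \eqref{chenJ}. The exponentials have modulus one, and each piece contributes at most $C_k|t-s|^{\gamma(k+1)}$ in degree $k$.

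For the last claim, note that $\diag(1_m,0)=(H+1)/2$ and that $X_{st}=0$. By \eqref{scalar}, the development in \eqref{block} equals $Y_{st}(f^{\lambda/2})$, where $f$ is the tuple in \eqref{block} at $\lambda=0$. So $j^k_{st}(\lambda)(g)$ is a block of $Y^{k+1}_{st}(\lambda/2,f)$, and Lemma \ref{lem:poly} applies.
\end{proof}

\begin{proposition}\label{prop:rough}
If $m>p^2$, every matched pair $(s,t)$ is $m$-trivial.
\end{proposition}

\begin{proof}
Fix a smooth function $\phi$ with compact support in $]0,1[$ and integral $1$, and let $\hat\phi(\eta)=\int\phi(u)e^{-i\eta u}du$. For functions $F$ of polynomial growth on the imaginary axis, put
\[
	\Lambda_\nu(F)=\frac1{2\pi}\int_\RR F(i\eta)\,\hat\phi(\varepsilon_\nu\eta)\,d\eta .
\]
Then $\Lambda_\nu(e^{\lambda u})=\varepsilon_\nu^{-1}\phi(u/\varepsilon_\nu)$. Differentiating in $u$, we see that $\Lambda_\nu$ annihilates polynomials and their products with $e^{\lambda\varepsilon_\nu}$.

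Applying $\Lambda_\nu$ to each coefficient, define the non-commutative series
\[
	Q_\nu=\Lambda_\nu(J_{s_\nu s'_\nu}),\qquad P_\nu=\Lambda_\nu(J_{t_\nu t'_\nu}).
\]
By Lemma \ref{lem:J}, their constant terms equal $1$, and their components of degree $k$ are $O(\varepsilon_\nu^{\gamma(k+1)-p})$. Since $m>p^2$, these components tend to $0$ for $k\ge m$.

Computing $J_{s_\nu t'_\nu}$ in two ways by \eqref{chenJ} gives
\[
	J_{s_\nu s'_\nu}+e^{\lambda\varepsilon_\nu}\bx_{s_\nu s'_\nu}J_{s'_\nu t'_\nu}=J_{s_\nu t_\nu}+\bx_{s_\nu t_\nu}J_{t_\nu t'_\nu}.
\]
Evaluate this at $g\in M_m(\CC)^A$, degree by degree in $g$, and apply $\Lambda_\nu$. The two middle terms disappear, by the last claim of Lemma \ref{lem:J}. We obtain
\[
	Q_\nu(g)=Y_{s_\nu t_\nu}(g)\,P_\nu(g)
\]
as formal power series in the entries of $g$.

Divide $P_\nu$ and $Q_\nu$ by the largest modulus of a coefficient of degree less than $m$ in either of them, which is at least $1$. Along a subsequence, they converge coefficientwise to non-commutative polynomials $P$ and $Q$ of degree less than $m$, not both zero. They satisfy
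\begin{equation}\label{rational}
	Q(g)=Y_{st}(g)\,P(g),\qquad g\in M_m(\CC)^A,
\end{equation}
first as power series and then as entire functions.

By \eqref{rational} and Remark \ref{rem:words}, $P$ does not vanish identically on $M_m(\CC)^A$. By Amitsur's theorem, the generic $m\times m$ matrices lie in a division algebra \cite[Chapter 3]{Rowen}. So $\det P(g)$ is not identically zero, and the entries of $Y_{st}(g)=Q(g)P(g)^{-1}$ are rational functions. Being entire, they are polynomials. They are bounded on the skew-Hermitian tuples, which form a real form of $M_m(\CC)^A$. So they are constant, and $Y_{st}=1$.
\end{proof}

\subsection{Eliminating a letter}

Let $D(A)$ be the dimension of the part of weight at most $N$ of the free Lie algebra on $A$.

\begin{lemma}\label{lem:lazard}
Let $\bw$ be a rough path over $A$ with $\langle\bw_{st},x\rangle=0$ for all $s,t$. There are a weighted alphabet $A'$ with $D(A')=D(A)-1$ and a rough path $\bw'$ over $A'$ with the following properties. If $\bw'_{01}=1$, then $\bw_{01}=1$. If $\bw$ is $Nn$-trivial, then $\bw'$ is $n$-trivial.
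\end{lemma}

\begin{proof}
By Lazard's elimination theorem \cite[Chapter 0]{Reu}, the Lie polynomials in which the word $x$ has coefficient zero form a Lie algebra freely generated by the elements $y_j=\ad_x^j(y)$, with $y\in A\setminus\{x\}$ and $j\ge0$. Since $\log\bw_{st}$ lies in its completion, $\bw_{st}$ can be written uniquely as a group-like series $\bw'_{st}$ in the $y_j$. This family is multiplicative and satisfies the estimates of Definition \ref{def:rp}, where $y_j$ has weight $\|y\|+j\|x\|$.

Setting the $y_j$ of weight greater than $N$ to zero does not change the truncation, so by (R1) it does not change $\bw'$. Thus $\bw'$ is a rough path over the finite set $A'$ of the $y_j$ of weight at most $N$, for which $j<N$. Clearly $D(A')=D(A)-1$, and $\bw'_{01}=1$ implies $\bw_{01}=1$.

Let $f'\in M_n(\CC)^{A'}$, extended by zero to the other $y_j$. Let $E$ be the space of polynomials of degree less than $N$ in a variable $u$, with coefficients in $\CC^n$. It has dimension $Nn$. On $E$, let $f_x=\partial_u$. For $y\ne x$, let $f_y$ be multiplication by $\sum_jf'_{y_j}u^j/j!$ followed by truncation modulo $u^N$. Let $\ev\colon E\to\CC^n$ be evaluation at $u=0$. For $i<N$, the map $\ev\circ\partial_u^i$ is not affected by the truncation. So Leibniz' rule gives
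\[
	\ev\circ\ad_{f_x}^j(f_y)=f'_{y_j}\circ\ev,\qquad j<N .
\]
The development of $\bw$ at $f$ is the development of $\bw'$ at the matrices $\ad_{f_x}^j(f_y)$, as one sees by summing the two absolutely convergent series weight by weight. Hence the surjection $\ev$ intertwines it with the development of $\bw'$ at $f'$. If the first is the identity, so is the second.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{thm:rough}
Let $\gamma\in\,]0,1]$, let $A$ be a weighted alphabet, and put
\[
	n=(2N)^{D(A)}\big([p^2]+1\big).
\]
If two rough paths over $A$ have the same development $Y_{01}(f)$ for all $f\in\mathfrak u(n)^A$, then they have the same signature and are tree-like equivalent.
\end{theorem}

\begin{proof}
Put $n_D=(2N)^D([p^2]+1)$. By concatenation and (R3), it suffices to show that an $n_{D(A)}$-trivial rough path $\bx$ has signature $1$. We argue by induction on $D=D(A)$. If $D=0$, the alphabet is empty and there is nothing to prove.

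Let $D\ge1$ and $m=Nn_{D-1}$, so that $n_D=2m$ and $m>p^2\ge N$. Choose any letter $x$, and let $\approx$ be the relation of Section \ref{sec:tree} for these $m$ and $x$. Define
\[
	z_t=\big([t],\ Y_{0t}|_{M_m(\CC)^A}\big).
\]
The map $z$ is continuous and $m$-adapted, and $z_s=z_t$ implies $s\approx t$. Since $\bx$ is $2m$-trivial, $z_0=z_1$. By Proposition \ref{prop:bigon}, it remains to show that there is no bigon. Suppose that $K_1,K_2$ is one.

If the height is not constant on $K_1\cup K_2$, Proposition \ref{prop:match}(2) gives a matched pair with $z_s\ne z_t$. But $s\approx t$, and $(s,t)$ is $m$-trivial by Proposition \ref{prop:rough}. So $z_s=z_t$, a contradiction.

If the height is constant on $K_1\cup K_2$, then so is $[t]$, by Proposition \ref{prop:match}(1). Hence the second component of $z$ alone maps $K_1\cup K_2$ onto a simple closed curve. Let $\bw$ be the concatenation of $\bx^{K_1}$ with $\bx^{K_2}$ or its reversal, whichever closes the curve, rescaled linearly to $[0,1]$. By Lemma \ref{lem:prune}, the development of $\bw$ on $M_m(\CC)^A$ runs exactly once around a translate of this curve. In particular $\bw$ is $Nn_{D-1}$-trivial.

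The $x$-coordinate of $\bw$ is constant, so Lemma \ref{lem:lazard} and the induction hypothesis give $\bw_{01}=1$. By (R3), the development of $\bw$ then factors through a loop in a real tree. The factorisation is continuous, because $[0,1]$ is compact, and the image of the loop in the tree is contractible. So a loop that runs once around a simple closed curve is null-homotopic within that curve. This is absurd.
\end{proof}

\subsection{Branched and planarly branched rough paths}

Let $\mathcal H$ be the Butcher--Connes--Kreimer or the Munthe-Kaas--Wright Hopf algebra of forests decorated by $d$ letters. Then $\mathcal H$-rough paths in the sense of \cite{CEMM} are the branched or planarly branched rough paths. Let $\mathfrak p$ be the Lie algebra of primitive elements of the graded dual of $\mathcal H$. As in \cite{KL}, each Lie algebra morphism $\rho\colon\mathfrak p\to\mathfrak u(n)$ defines a rough differential equation on $U(n)$, and hence on $S^{2n-1}$. The solution on the group is the development $\rho(\bx_{st})$, where $\rho$ is extended to the enveloping algebra and the series is summed by degree.

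\begin{corollary}\label{cor:planar}
For all $\gamma$ and $d$ there is an integer $n$ with the following property. Two $\gamma$-regular branched, or planarly branched, rough paths for which $\rho(\bx_{01})$ agrees for every morphism $\rho\colon\mathfrak p\to\mathfrak u(n)$ have the same signature, and are tree-like equivalent.
\end{corollary}

\begin{proof}
The graded dual of $\mathcal H$ is, as a graded Hopf algebra, free on homogeneous primitive generators, finitely many in each degree. See \cite{BC} for the branched case and \cite{ER} for the planar case. By (R1), an $\mathcal H$-rough path only involves the generators of degree at most $N$. So it is a rough path over the weighted alphabet formed by these generators. A morphism $\rho$ can be prescribed arbitrarily on them, and Theorem \ref{thm:rough} applies.
\end{proof}

\subsection{The group must depend on the regularity}

\begin{proposition}\label{prop:negative}
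For every finite-dimensional connected Lie group $G$ there is $\gamma_0>0$ such that, for all $\gamma\le\gamma_0$, some weakly geometric $\gamma$-H\"older rough path in $\RR^2$ is not tree-like although all its time-one maps in \eqref{rde} are the identity. For $G=SO(3)$ one can take $\gamma_0=1/4$.
\end{proposition}

\begin{proof}
Let $\ell$ be a homogeneous Lie polynomial of degree $k\le1/\gamma$ in two letters $x,y$. Then $\exp((t-s)\ell)$ is a rough path, and its development in $G$ at time one is $\exp\ell(f_x,f_y)$. The dimension of the space of such $\ell$ grows exponentially in $k$, while that of the homogeneous polynomial maps $\mathfrak g^2\to\mathfrak g$ of degree $k$ grows polynomially. So for large $k$ some $\ell\neq0$ vanishes identically on $\mathfrak g^2$. The corresponding rough path has trivial time-one maps, and its signature $e^\ell$ is not $1$.

In $\mathfrak{so}(3)$, the map $\ad_f^3$ is a scalar multiple of $\ad_f$. So the values of $\ell=[x,y]$ and $\ell'=\ad_x^3(y)$ always commute. The concatenation of the four rough paths associated with $\ell,\ell',-\ell,-\ell'$ therefore has trivial time-one maps. Its signature is $1+[\ell,\ell']+\cdots$, and $[\ell,\ell']\ne0$ in the free Lie algebra.
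\end{proof}

\appendix

\section{The four-point condition}

The following lemma is classical for valued fields \cite{Serre,MS}. We give a proof that does not use commutativity. Recall that a pseudo-metric $d$ is \textsl{$0$-hyperbolic} if, for each base point $o$, the Gromov product $(g|h)=\frac12\big(d(o,g)+d(o,h)-d(g,h)\big)$ satisfies $(g|l)\ge\min\big((g|h),(h|l)\big)$.

\begin{lemma}\label{lem:fourpoint}
Let $\mathcal D$ be a division ring with a function $v\colon\mathcal D\to\RR\cup\{-\infty\}$ that is finite except at $0$ and satisfies $v(ab)=v(a)+v(b)$ and $v(a+b)\le\max(v(a),v(b))$. For a matrix $g$, let $v(g)$ be the maximum of $v$ over its entries. Then
\[
	d(g,h)=v(g^{-1}h)+v(h^{-1}g)
\]
is a $0$-hyperbolic pseudo-metric on $GL_2(\mathcal D)$.
\end{lemma}

\begin{proof}
The triangle inequality and non-negativity follow from $v(gh)\le v(g)+v(h)$. As $d$ is left invariant, we may take $o=1$.

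Let $\mathcal O=\{v\le0\}$. Multiplication by $GL_2(\mathcal O)$ on either side preserves $v$. Gaussian elimination, with an entry of maximal value as pivot, gives a decomposition
\[
	g=k_g\diag(a_g,b_g)\,k_g',\qquad k_g,k'_g\in GL_2(\mathcal O),\qquad \rho_g:=v(a_g)-v(b_g)=d(1,g)\ge0 .
\]
Fix one such decomposition for each $g$, and put $\kappa=k_g^{-1}k_h$. Then
\[
	v(g^{-1}h)=v(a_h)-v(b_g)+\max\big(v(\kappa_{21}),\ v(\kappa_{11})-\rho_g,\ v(\kappa_{22})-\rho_h,\ v(\kappa_{12})-\rho_g-\rho_h\big).
\]
If $v(\kappa_{21})<0$, then $v(\kappa_{11})=v(\kappa_{22})=0$, because $\kappa$ is invertible over the residue division ring. So in all cases the maximum equals $-q(g,h)$, where
\[
	q(g,h)=\min\big(-v(\kappa_{21}),\ \rho_g,\ \rho_h\big).
\]
The relation $(\kappa^{-1})_{21}\kappa_{11}+(\kappa^{-1})_{22}\kappa_{21}=0$ shows that $v((\kappa^{-1})_{21})\le v(\kappa_{21})$ if $v(\kappa_{21})<0$, and this inequality is trivial otherwise. By symmetry it is an equality, so $q(g,h)=q(h,g)$. Therefore $d(g,h)=\rho_g+\rho_h-2q(g,h)$, that is, $(g|h)=q(g,h)$.

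Finally, $v((\kappa\kappa')_{21})\le\max\big(v(\kappa_{21}),v(\kappa'_{21})\big)$ for $\kappa,\kappa'\in GL_2(\mathcal O)$. Taking $\kappa'=k_h^{-1}k_l$ gives $q(g,l)\ge\min\big(q(g,h),q(h,l)\big)$.
\end{proof}

\end{document}
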